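# Exponential stability of primal–dual gradient dynamics: an exact criterion and rates of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The saddle flow of a strongly convex–concave function is globally exponentially stable if and only if its dual function has quadratic growth. This holds without smoothness and without separation of time scales. For the inequality-constrained problems of Qu and Li, we determine the worst-case decay rate within a factor of 6 for all parameter values. For arbitrary affine constraints $Ax\le b$, global exponential stability holds exactly when $Ax\ge b$ is solvable. We also disprove the conjecture of Qu and Li on the projected flow, and prove their conjecture on nonlinear constraints when the constraint gradients are locally Lipschitz.

## 1. Setting and previous results

Consider
$$\min_{x\in\mathbb R^n} f(x)\quad\text{subject to}\quad g_i(x)=0\ (i\in\mathcal E),\qquad g_i(x)\le 0\ (i\in\mathcal I).\tag{1}$$
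Throughout, $f$ is $C^1$ and $\mu$-strongly convex. The $m$ constraints are convex and $C^1$, and are affine for $i\in\mathcal E$. We assume that a KKT point exists. Write $x^*$ for the minimizer, $Y^*$ for the set of multipliers, $J$ for the Jacobian of $g$, and $K=\{y:y_i\ge0\text{ for }i\in\mathcal I\}$. We call $f$ *$\ell$-smooth* if $\nabla f$ is $\ell$-Lipschitz.

For $\eta,\rho>0$, the *augmented flow* of Qu and Li [1] is
$$\dot x=-\nabla f(x)-J(x)^Tp,\qquad \dot y=\tfrac{\eta}{\rho}(p-y),\qquad p=\Pi_K(y+\rho g(x)),$$
where $\Pi$ denotes Euclidean projection. By the case $\rho=0$ we mean the classical discontinuous *projected flow*
$$\dot x=-\nabla f(x)-J(x)^Ty,\qquad \dot y=\eta\,\Pi_{T_K(y)}\,g(x),$$
where $T_K(y)$ is the tangent cone. Both flows start and remain in $\mathbb R^n\times K$. Put
$$\delta(y)=\operatorname{dist}(y,Y^*),\qquad V=\tfrac12|x-x^*|^2+\tfrac1{2\eta}\delta(y)^2 .$$
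A flow is *globally exponentially stable* (GES) with exponent $\tau>0$ if $V(t)\le Ce^{-\tau t}V(0)$ for all trajectories, with one constant $C$.

**Affine constraints of full row rank.** Let $f$ be $\ell$-smooth, $g(x)=Ax-b$, and $\kappa_1I\preceq AA^T\preceq\kappa_2I$ with $\kappa_1>0$. For inequality constraints and $\rho>0$, Qu and Li [1, Theorem 2] proved GES with exponent
$$\tau_{QL}=\frac{\eta\kappa_1^2}{40\,\ell\kappa_2M_1^2M_2^2},\qquad M_1=\max\Big(\frac{\rho\kappa_2}\mu,\frac\ell\mu\Big),\quad M_2=\max\Big(\frac{\eta}{\ell\rho},\frac\ell\mu\Big).$$
Dhingra, Khong and Jovanović [2] proved GES for composite problems. Ding and Jovanović [3] obtained the exponent $\kappa_1/(\rho^{-1}+\mu+\rho\kappa_2)$ for $\eta=1$ and small $\rho>0$. Their hypotheses force $\rho<4\mu/\kappa_2$, so this exponent is below $4\mu\kappa_1/\kappa_2$. Li, Zhu and Nagahara [4] weaken strong convexity but keep the rank condition. For equality constraints alone, Ozaslan and Jovanović [5] obtained rates independent of the conditioning of $A$.

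**General constraints.** Tang, Qu and Li [6] proved semi-global exponential stability of the augmented flow, meaning that the constants depend on the initial distance. They assume that the active constraint gradients are linearly independent (LICQ). They also gave a quadratic program for which GES fails. For a related lifted flow, Ozaslan, Patrinos and Jovanović [7] proved semi-global results for polyhedral problems without rank assumptions. They proved GES under a range condition, which they showed cannot be dropped in general.

**Projected and general saddle flows.** The projected flow is asymptotically stable [8]. Exponential stability is known for strongly convex–strongly concave functions [9], and for proximal, preconditioned and Riemannian modifications of the flow [9, 10]. Under two-sided Polyak–Łojasiewicz conditions, it is known for smooth functions when the time scales are separated [11]. Without that separation, and without concavity, convergence can fail [12].

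**Two conjectures.** Qu and Li conjectured that the projected flow is *not* exponentially stable [1, Remark 2]. They also conjectured that their theorem extends to nonlinear convex constraints with $\kappa_1I\preceq JJ^T\preceq\kappa_2I$ [1, Remark 4].

## 2. New results

The first theorem concerns general saddle functions. Let $X\subset\mathbb R^n$ and $Y\subset\mathbb R^m$ be convex, and let $L:X\times Y\to\mathbb R$ satisfy the following.

- Each $L(\cdot,y)$ is continuous and $\mu$-strongly convex.
- Each $L(x,\cdot)$, extended by $-\infty$ outside $Y$, is concave and upper semicontinuous.
- $L$ has a saddle point, with value $L^*$.

Let $d(y)=\inf_{x\in X}L(x,y)$. The saddle points form the set $\{x^*\}\times Y^*$, where $Y^*=\arg\max d$ is closed and convex. Define $\delta$ and $V$ as above.

A *trajectory* is a locally absolutely continuous curve $[0,\infty)\to X\times Y$ such that, almost everywhere, $-\dot x$ is a subgradient of $L(\cdot,y)$ at $x$ relative to $X$, and $\dot y/\eta$ is a supergradient of $L(x,\cdot)$ at $y$ relative to $Y$. We say that $d$ has *growth $\sigma$* on a set if, on that set,
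$$L^*-d(y)\ge\tfrac\sigma2\,\delta(y)^2.$$

**Theorem 1 (exact criterion).**

(a) If $d$ has growth $\sigma>0$ on $Y$, then every trajectory satisfies
$$V(t)\le 8e^{-\tau t}V(0),\qquad \frac1\tau=\frac1\mu+\frac1{\eta\sigma}.$$
For a given trajectory, growth is needed only on the ball of radius $\sqrt{2\eta V(0)}$ about $\Pi_{Y^*}y(0)$.

(b) Suppose that for some $T>0$ and every $y_0\in Y$, a trajectory from $(x^*,y_0)$ satisfies $V(T)\le V(0)/4$. Then $d$ has growth $1/(4\eta T)$ on $Y$.

The remaining theorems concern problem (1). They hold for **every $\eta>0$ and $\rho\ge0$**.

**Theorem 2 (rate of optimal order).** Let $f$ be $\ell$-smooth, $g(x)=Ax-b$, and $AA^T\succeq\kappa_1I$ with $\kappa_1>0$. Then $V(t)\le8e^{-\tau t}V(0)$, where
$$\frac1\tau=\min_{0<\nu\le\mu}\Big(\frac1\nu+\frac{\ell+\nu+\rho\kappa_1}{2\eta\kappa_1}\Big).\tag{2}$$
Let $\tau^*$ be the supremum of the exponents valid for all such problems with given $\mu,\ell,\kappa_1,\eta,\rho$. Then
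$$\tau\le\tau^*\le6\tau.$$
Moreover, $\tau^*/\tau\to1$ as $\eta\to0$. If $\rho=0$, this also holds as $\eta\to\infty$.

Thus the worst-case exponent has order $\min\{\mu,\ \eta\kappa_1/(\ell+\rho\kappa_1)\}$, and $\kappa_2$ plays no role. For $\rho>0$ we will check that
$$\tau\ \ge\ 16\,\frac{\kappa_2}{\kappa_1}\Big(\frac\ell\mu\Big)^2\tau_{QL}.\tag{3}$$
The case $\rho=0$ disproves the first conjecture.

**Theorem 3 (all affine constraints).** Let $f$ be $\ell$-smooth and $g(x)=Ax-b$, with $A$ arbitrary. The flow is GES if and only if the *reversed system*
$$g_i(x)=0\ (i\in\mathcal E),\qquad g_i(x)\ge0\ (i\in\mathcal I)$$
has a solution.

For example, the flow is always GES when $b=0$, however many constraints there are. It is never GES when the feasible set is bounded and has more than one point. Indeed, if $\hat x$ solves the reversed system, then $x-\hat x$ is a recession direction of the feasible set for every feasible $x$.

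**Theorem 4 (nonlinear constraints).** Let $\nabla f$ and all $\nabla g_i$ be locally Lipschitz.

(a) For every bounded set of initial points there is $\tau>0$ such that $V(t)\le8e^{-\tau t}V(0)$. No constraint qualification is needed beyond the existence of a KKT point.

(b) Let $f$ be $\ell$-smooth and $\kappa_1I\preceq J(x)J(x)^T\preceq\kappa_2I$ for all $x$, with $\kappa_1>0$. Let $y^*$ be the unique multiplier. Then
$$\ell_*=\sup_{x\ne x^*}\frac{2\,[f(x)+\langle y^*,g(x)\rangle-f(x^*)]}{|x-x^*|^2}$$
is finite, and every trajectory satisfies $V(t)\le 8e^{-\tau t}V(0)$ with $1/\tau=1/\mu+(\ell_*+\rho\kappa_1)/(\eta\kappa_1)$.

(c) Let $f$ be $\ell$-smooth, let $\mathcal E=\emptyset$, and assume Slater's condition. The flow is GES if and only if some $v\in\mathbb R^n$ satisfies $\lim_{s\to\infty}g_i(sv)/s<0$ for every $i$.

Part (a) removes LICQ from the theorem of [6]. Part (b) proves the second conjecture. Section 7 shows that some regularity of $g$ beyond $C^1$ is necessary for it.

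**Method.** We average the quadratic lower models of $L$ along the trajectory and add the averages to the Lyapunov function as extra states. This draws on Nesterov's estimate sequences [13] and is in the spirit of the dynamic multipliers of Zames and Falb [14]. Deriving dual error bounds from Hoffman's lemma [15] is a classical idea; see [16].

## 3. The averaging argument

The substitution $y=\sqrt\eta\,\tilde y$ preserves $V$ and replaces $(\eta,\sigma)$ by $(1,\eta\sigma)$. So assume $\eta=1$. Fix a trajectory, and translate so that
$$x^*=0,\qquad L^*=0,\qquad \Pi_{Y^*}y(0)=0.$$
Fix any $\sigma>0$, and put
$$\tau=\frac{\mu\sigma}{\mu+\sigma},\qquad\theta=\mu+\frac\tau2.$$
For a locally integrable function $\phi$, define
$$\bar\phi(t)=\int_0^t\theta e^{-\theta(t-s)}\phi(s)\,ds .$$
Then $\bar\phi(0)=0$ and $\bar\phi'=\theta(\phi-\bar\phi)$. Set
$$q=\bar y,\qquad h=\overline{\dot x+\mu x},\qquad D=-\dot V-\mu|x|^2,\qquad a=-L(x,y)-\langle\dot x,x\rangle-\tfrac\mu2|x|^2.$$
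The function $a$ is measurable because $L$ is continuous in $x$ and Borel in $y$. Statements involving derivatives hold almost everywhere.

### 3.1 Basic inequalities

By strong convexity and the definition of a trajectory, for all $u\in X$,
$$L(u,y)\ge L(x,y)-\langle\dot x,u-x\rangle+\tfrac\mu2|u-x|^2=-a-\langle\dot x+\mu x,u\rangle+\tfrac\mu2|u|^2.\tag{4}$$
The supergradient inequality $\langle\dot y,y-v\rangle\le L(x,y)-L(x,v)$ can be written as
$$\langle\dot x,x\rangle+\langle\dot y,y-v\rangle\le-a-\tfrac\mu2|x|^2-L(x,v)\qquad(v\in Y).\tag{5}$$

The saddle property gives $L(0,y)\le0$, and $L(u,v)\ge\frac\mu2|u|^2$ for $v\in Y^*$. Take $u=0$ in (4). Take $v=\Pi_{Y^*}y$ in (5), so that its left side is $\dot V$. These two choices give
$$0\le a\le D.\tag{6}$$
In particular, $a$ is locally integrable. Taking $v=0$ in (5) shows that $|x|^2+|y|^2$ is nonincreasing. Hence
$$|q(t)|\le\sqrt{2V(0)}.\tag{7}$$

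The point $q(t)$ is the barycenter of a probability measure with mass $e^{-\theta t}$ at $0$ and density $\theta e^{-\theta(t-s)}$ along $y(s)$. Apply Jensen's inequality to the concave function $L(u,\cdot)$, and use (4) and $L(u,0)\ge\frac\mu2|u|^2$. This gives $q\in Y$ and
$$L(u,q)\ge-\bar a-\langle h,u\rangle+\tfrac\mu2|u|^2\qquad(u\in X).\tag{8}$$

### 3.2 The key lemma

**Lemma 5.** Suppose that for all $t\ge0$,
$$\sigma\,\delta(q)^2\le2\bar D+|h|^2/\mu.\tag{9}$$
Then $V(t)\le8e^{-\tau t}V(0)$.

*Proof.* Write $Q=\delta(q)$, $z=y-q$ and $w=x-h/\theta$. Then
$$\dot q=\theta z,\qquad \dot z=\dot y-\theta z,\qquad \dot w=h-\mu x=\tfrac\tau2x-\theta w,\qquad w(0)=x(0).$$
We have $\mu\tau=\sigma(\mu-\tau)$ and $|h|^2\le2\theta^2(|x|^2+|w|^2)$. So (9) implies
$$\frac{\mu\tau}2Q^2\le(\mu-\tau)\Big[\bar D+\frac{\theta^2}\mu\big(|x|^2+|w|^2\big)\Big].\tag{10}$$

*Step 1: four derivatives.* Let
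$$E_1=V+\frac{\bar D}\theta,\qquad E_2=\frac{|x|^2+|z|^2}2+\frac{\bar a}\theta,\qquad E_3=\frac{|w|^2}2,\qquad E_4=\frac{Q^2}2 .$$
Directly from the definitions,
$$\dot E_1=-\mu|x|^2-\bar D,\qquad \dot E_3=\tfrac\tau2\langle x,w\rangle-\theta|w|^2 .$$
Use (5) with $v=q(t)$ and then (8) with $u=x(t)$:
$$\begin{aligned}
\dot E_2&=\langle\dot x,x\rangle+\langle\dot y,y-q\rangle-\theta|z|^2+a-\bar a\\
&\le-\tfrac\mu2|x|^2-L(x,q)-\bar a-\theta|z|^2\\
&\le-\mu|x|^2+\langle h,x\rangle-\theta|z|^2
=\tfrac\tau2|x|^2-\theta\langle x,w\rangle-\theta|z|^2 .
\end{aligned}$$
Finally, $\delta(y)^2\le|z+q-\Pi_{Y^*}q|^2$, so
$$\dot E_4=\theta\langle q-\Pi_{Y^*}q,z\rangle\ge\tfrac\theta2\big(\delta(y)^2-Q^2-|z|^2\big).$$

*Step 2: a decaying combination.* Define $W=\mu E_1+\frac\tau2E_2+\theta E_3-\frac{\mu\tau}\theta E_4$. Explicitly,
$$W=\frac\theta2\big(|x|^2+|w|^2\big)+\frac\mu2\delta(y)^2+\frac\tau4|z|^2+\frac{\mu\bar D+\frac\tau2\bar a}\theta-\frac{\mu\tau}{2\theta}Q^2.\tag{11}$$
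When the four estimates of Step 1 are combined, the terms in $\langle x,w\rangle$ cancel. Using $\theta-\mu=\tau/2$, we get
$$\dot W\le-\Big(\mu^2-\frac{\tau^2}4\Big)|x|^2-\theta^2|w|^2-\frac{\mu\tau}2\delta(y)^2-\frac{\tau^2}4|z|^2-\mu\bar D+\frac{\mu\tau}2Q^2 .$$
Add $\tau W$ and use $\bar a\le\bar D$. The terms in $\delta(y)^2$ and $|z|^2$ cancel, leaving
$$\dot W+\tau W\le-(\mu-\tau)\big(\bar D+\theta|x|^2\big)-\theta\mu|w|^2+\frac{\theta-\tau}\theta\cdot\frac{\mu\tau}2Q^2 .$$
Since $0<(\theta-\tau)/\theta\le\mu/\theta\le1$, inequality (10) bounds the last term by $(\mu-\tau)(\bar D+\theta|x|^2+\theta|w|^2)$. Hence $\dot W+\tau W\le0$.

At time zero, $W(0)=\theta|x(0)|^2+\frac\theta2|y(0)|^2\le2\theta V(0)$. Therefore
$$W(t)\le2\theta e^{-\tau t}V(0).\tag{12}$$

*Step 3: absorbing the negative term in $W$.* Fix $T>0$ and let $B=\max_{0\le t\le T}e^{\tau t}V(t)$. Put
$$\alpha=\frac\tau\mu\in(0,1),\qquad P=\frac{|x|^2+|w|^2}2+\frac{\mu\bar D}{\theta^2},\qquad F=\frac{\mu\tau}{2\theta^2}Q^2 .$$
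Since $\theta\le3\mu/2$, equation (11) gives $W/\theta\ge P+\frac13\delta(y)^2-F$.

We bound $F$ in two ways. First, (10) gives $F\le2(1-\alpha)P$. Second, $\delta$ is convex and $\delta(0)=0$, so for $t\le T$,
$$Q(t)\le\int_0^t\theta e^{-\theta(t-s)}\sqrt{2B}\,e^{-\tau s/2}\,ds\le\frac\theta\mu\sqrt{2B}\,e^{-\tau t/2}.$$
Thus $F\le\alpha Be^{-\tau t}$. Combining the two bounds with weights $\alpha$ and $1-\alpha$ gives
$$F\le\alpha(1-\alpha)\big(2P+Be^{-\tau t}\big)\le\tfrac12P+\tfrac14Be^{-\tau t}.$$
So $W/\theta\ge\frac12V-\frac14Be^{-\tau t}$. With (12), this yields $e^{\tau t}V(t)\le4V(0)+B/2$ on $[0,T]$. Hence $B\le8V(0)$, and $T$ was arbitrary. ∎

### 3.3 Proof of Theorem 1

(a) Minimizing (8) over $u$ and using (6) gives $-d(q)\le\bar D+|h|^2/(2\mu)$. So growth $\sigma$ at the point $q(t)$ implies (9). By (7), this point lies in the stated ball. Lemma 5 now applies.

(b) For a trajectory from $(x^*,y_0)$, take $v=y_0$ in (5):
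$$\frac{d}{dt}\,\frac{|x|^2+|y-y_0|^2}2\le-L(x,y_0)\le-d(y_0).$$
Hence $|y(T)-y_0|^2\le-2T\,d(y_0)$. The hypothesis gives $\delta(y(T))\le\delta(y_0)/2$, so $|y(T)-y_0|\ge\delta(y_0)/2$. Therefore $-d(y_0)\ge\delta(y_0)^2/(8T)$. ∎

## 4. Application to constrained problems

On $\mathbb R^n\times K$, define
$$L_0(x,y)=f(x)+\langle y,g(x)\rangle,\qquad L_\rho(x,y)=\max_{p\in K}\Big\{L_0(x,p)-\frac{|p-y|^2}{2\rho}\Big\}\quad(\rho>0).$$
These functions are continuous, $\mu$-strongly convex in $x$ and concave in $y$. Let $d_0$ and $d_\rho$ be their dual functions, and let $L^*=f(x^*)$.

For $\rho>0$, the maximizer is $p=\Pi_K(y+\rho g(x))$, and
$$\nabla_xL_\rho=\nabla f+J^Tp,\qquad\nabla_yL_\rho=(p-y)/\rho.$$
So solutions of the augmented flow are trajectories for $L_\rho$. Solutions of the projected flow satisfy $g(x)-\dot y/\eta\in N_K(y)$, where $N_K$ is the normal cone. They are therefore trajectories for $L_0$.

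We recall Rockafellar's identity [17]:
$$d_\rho(y)=\max_{p\in K}\Big\{d_0(p)-\frac{|p-y|^2}{2\rho}\Big\}.\tag{13}$$
The inequality "$\ge$" is weak duality. For equality, let $x$ minimize $L_\rho(\cdot,y)$ and let $p$ be the associated maximizer. Then $\nabla_xL_0(x,p)=0$, so $L_0(x,p)=d_0(p)$.

By (13) and $L_\rho(x^*,\cdot)\le L^*$, the functions $L_\rho$ and $L_0$ have the same saddle points and saddle value. Also $d_\rho\ge d_0$.

Both flows have solutions on $[0,\infty)$ from every point of $\mathbb R^n\times K$. For $\rho>0$, this follows from Peano's theorem and the boundedness shown before (7). For $\rho=0$, it is the standard existence theorem for maximal monotone operators [18, Theorem 3.1]; see also [8].

**Corollary 6.** For any $\eta>0$ and $\rho\ge0$, the flow is GES if and only if $d_0$ has growth $\sigma$ on $K$ for some $\sigma>0$. In that case
$$V(t)\le8e^{-\tau t}V(0),\qquad\frac1\tau=\frac1\mu+\frac{\sigma^{-1}+\rho}\eta .$$
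For a given trajectory, growth on the ball of Theorem 1(a) suffices.

*Proof.* Necessity follows from Theorem 1(b) and $d_\rho\ge d_0$. For $\rho=0$, sufficiency is Theorem 1(a).

Let $\rho>0$. The maximizer $p$ in (13) is the proximal point of $-\rho d_0$ at $y$, so $|p-y^*|\le|y-y^*|$ for all $y^*\in Y^*$. Thus $p$ lies in the ball whenever $y$ does. By Cauchy–Schwarz,
$$L^*-d_\rho(y)\ge\frac\sigma2\delta(p)^2+\frac{|p-y|^2}{2\rho}\ge\frac{\delta(y)^2}{2(\sigma^{-1}+\rho)} .$$
Apply Theorem 1(a) to $L_\rho$. ∎

## 5. Proof of Theorem 2

**The decay estimate.** We verify (9) directly, which gives a better constant than Corollary 6. The substitution $y=\sqrt\eta\,\tilde y$ replaces $(\eta,\rho,\kappa_1)$ by $(1,\rho/\eta,\eta\kappa_1)$ and leaves (2) unchanged. So assume $\eta=1$.

The multiplier $y^*$ is unique. For all $\rho\ge0$, the point $p=y+\rho\dot y$ satisfies
$$\dot x=-\nabla f(x)-A^Tp,\qquad g(x)-\dot y\in N_K(p).$$
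Since $g(x^*)\in N_K(y^*)$ and $N_K$ is monotone,
$$\langle A(x-x^*)-\dot y,\ p-y^*\rangle\ge0 .$$

Translate so that $x^*=0$ and $y^*=0$. Fix $\nu\in(0,\mu]$, and use Section 3 with $\nu$ in place of $\mu$. Put $G=\nabla f(x)-\nabla f(0)-\nu x$. Then $\dot x+\nu x=-G-A^Tp$, and
$$D=\langle G,x\rangle+\langle Ax-\dot y,p\rangle+\rho|\dot y|^2\ge\langle G,x\rangle+\rho|\dot y|^2 .$$
The function $f-\frac\nu2|\cdot|^2$ is convex and $(\ell-\nu)$-smooth. By cocoercivity, $|G|^2\le(\ell-\nu)\langle G,x\rangle$.

Let $S=(AA^T)^{-1}A$, so that $SA^T=I$ and $\|S\|\le\kappa_1^{-1/2}$. Then
$$y=-S(\dot x+\nu x)-(SG+\rho\dot y).$$
By Cauchy–Schwarz, $|SG+\rho\dot y|^2\le cD$ with $c=(\ell-\nu)/\kappa_1+\rho$. The averaging kernel has mass at most one, so averaging the last display gives
$$|q|\le\frac{|h|}{\sqrt{\kappa_1}}+\sqrt{c\bar D},\qquad\text{hence}\qquad |q|^2\le\Big(\frac\nu{\kappa_1}+\frac c2\Big)\Big(\frac{|h|^2}\nu+2\bar D\Big).$$
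This holds for every $\theta>0$. It is (9) with $1/\sigma=(\ell+\nu+\rho\kappa_1)/(2\kappa_1)$. Lemma 5 now proves the estimate with exponent (2).

**Optimality.** Consider
$$f(x)=\tfrac\mu2x_1^2+\tfrac\ell2x_2^2-\sqrt{\kappa_1}\,x_2\qquad\text{subject to}\qquad\sqrt{\kappa_1}\,x_2\le0 .$$
Here $x^*=0$ and $y^*=1$. Small sublevel sets of $V$ are invariant. On them, with $\beta=\ell+\rho\kappa_1$, the flow is linear:
$$\dot x_1=-\mu x_1,\qquad\dot x_2=-\beta x_2-\sqrt{\kappa_1}(y-1),\qquad\dot y=\eta\sqrt{\kappa_1}\,x_2 .$$
Its eigenvalues are $-\mu$ and the roots of $s^2+\beta s+\eta\kappa_1$. Therefore
$$\tau^*\le2\mu,\qquad\tau^*\le\beta-\operatorname{Re}\sqrt{\beta^2-4\eta\kappa_1}\le4\eta\kappa_1/\beta .$$
Taking $\nu=\mu$ in (2) gives $1/\tau\le1/\mu+\beta/(\eta\kappa_1)\le6/\tau^*$.

As $\eta\to0$, the choice $\nu=\sqrt{2\eta\kappa_1}$ gives $\tau\sim2\eta\kappa_1/\beta$. The upper bound $\beta-\sqrt{\beta^2-4\eta\kappa_1}$ has the same asymptotics.

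If $\rho=0$, replacing $\ell$ by $\mu$ in the example gives $\tau^*\le\mu$, while $\tau\to\mu$ as $\eta\to\infty$. ∎

**Proof of (3).** Let $N=(\kappa_2/\kappa_1)(\ell/\mu)^2$. The product $M_1M_2$ is at least $\eta\kappa_2/(\mu\ell)$ and at least $(\ell/\mu)^2$. Also $\ell M_1\ge(\ell+\mu+\rho\kappa_1)/3$ and $M_2\ge1$. Hence
$$\frac1{\tau_{QL}}\ge\frac{40N}\mu,\qquad\frac1{\tau_{QL}}\ge\frac{80N}3\cdot\frac{\ell+\mu+\rho\kappa_1}{2\eta\kappa_1}.$$
Take $\nu=\mu$ in (2) and use $\frac1{40}+\frac3{80}=\frac1{16}$. ∎

## 6. Proof of Theorem 3

The following notation applies to nonlinear $g$ as well. For $y\in K$, put
$$r(y)=\nabla f(x^*)+J(x^*)^Ty,\qquad\xi(y)=-\langle y,g(x^*)\rangle\ge0 .$$
Then $L_0(x^*,y)=L^*-\xi(y)$ and $\nabla_xL_0(x^*,y)=r(y)$. Moreover, $Y^*=\{y\in K:r(y)=0,\ \xi(y)=0\}$.

Hoffman's lemma [15] states that the distance to the solution set of a consistent finite system of linear equations and inequalities is at most a constant times the norm of the violation. So there is $H>0$ such that
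$$\delta(y)^2\le H^2\big(|r(y)|^2+\xi(y)^2\big)\qquad(y\in K).\tag{14}$$

**Sufficiency.** For affine $g$, the function $L_0(\cdot,y)$ is $\ell$-smooth. Evaluating it at $x^*-r/\ell$ gives
$$L^*-d_0(y)\ge\xi+\frac{|r|^2}{2\ell}.$$
Let $x^*+v$ solve the reversed system. Then $0\le\langle y,g(x^*+v)\rangle=-\xi+\langle A^Ty,v\rangle$, so
$$\xi\le|v|\,\big(|r|+|\nabla f(x^*)|\big).$$
Multiply by $\xi$ and use $|v||r|\xi\le\frac12|v|^2|r|^2+\frac12\xi^2$ to get
$$\xi^2\le|v|^2|r|^2+2|v|\,|\nabla f(x^*)|\,\xi .$$
By (14), $d_0$ has growth $\sigma$ on $K$, where
$$\sigma^{-1}=H^2\max\big\{\ell(1+|v|^2),\ |v|\,|\nabla f(x^*)|\big\}.$$
Corollary 6 gives GES.

**Necessity.** Suppose the reversed system has no solution. Farkas' lemma gives $\omega\in K$ with $A^T\omega=0$ and $\langle b,\omega\rangle=1$. For $y^*\in Y^*$ and $s>0$, put $y_s=y^*+s\omega$. Then
$$L^*-d_0(y_s)=s,\qquad\xi(y_s)=s .$$
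Since $\xi$ vanishes on $Y^*$, we have $\delta(y_s)\ge s/|g(x^*)|$. Letting $s\to\infty$ rules out every growth constant $\sigma>0$. By Corollary 6, the flow is not GES. ∎

## 7. Proof of Theorem 4

**(a)** Let $y$ range over a bounded subset of $K$. Choose $M>0$ such that, for all these $y$, we have $|r(y)|\le M$ and $\xi(y)\le M$, and $\nabla_xL_0(\cdot,y)$ is $M$-Lipschitz on the closed unit ball about $x^*$. Evaluating $L_0(\cdot,y)$ at $x^*-r/M$ and using (14) gives
$$L^*-d_0(y)\ge\xi+\frac{|r|^2}{2M}\ge\frac{\xi^2+|r|^2}{2M}\ge\frac{\delta(y)^2}{2MH^2}.$$
So $d_0$ has positive growth on every bounded subset of $K$. For a bounded set of initial points, the balls in Corollary 6 lie in one bounded set. This proves (a).

**(b)** The quotient defining $\ell_*$ is bounded near $x^*$, because $\nabla_xL_0(\cdot,y^*)$ is locally Lipschitz and vanishes at $x^*$. It is bounded away from $x^*$, because $f$ is $\ell$-smooth and $g$ is $\sqrt{\kappa_2}$-Lipschitz. So $\ell_*<\infty$.

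Given $u\in\mathbb R^m$, the vector field $J^T(JJ^T)^{-1}u$ is continuous and has norm at most $|u|/\sqrt{\kappa_1}$. Following it from $x^*$ for unit time gives a point $x_u$ with
$$g(x_u)=g(x^*)+u,\qquad|x_u-x^*|\le|u|/\sqrt{\kappa_1}.$$
For $y\in K$ we have $\langle y-y^*,g(x^*)\rangle\le0$. Hence
$$d_0(y)\le L_0(x_u,y^*)+\langle y-y^*,g(x^*)+u\rangle\le L^*+\frac{\ell_*}{2\kappa_1}|u|^2+\langle y-y^*,u\rangle .$$
Minimizing over $u$ shows that $d_0$ has growth $\kappa_1/\ell_*$ on $K$. Apply Corollary 6.

**(c)** We use a standard fact about recession functions. For finite convex $g_i$ and any $x$,
$$\lim_{s\to\infty}\frac{g_i(sv)}s=\sup_{s>0}\frac{g_i(x+sv)-g_i(x)}s .$$

Suppose $v$ exists. After rescaling it, $g_i(x^*+sv)\le-s$ for all $s\ge0$ and all $i$. For $y\ge0$ with $|y|\ge2|\langle\nabla f(x^*),v\rangle|$, evaluating $L_0(\cdot,y)$ on this ray gives
$$L^*-d_0(y)\ge\max_{s\ge0}\Big(\frac{s|y|}2-\frac{\ell s^2|v|^2}2\Big)=\frac{|y|^2}{8\ell|v|^2}.$$
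For large $|y|$ we have $\delta(y)\le2|y|$. So $d_0$ has positive growth outside a bounded set. By the proof of (a), it also has positive growth on that set. Corollary 6 gives GES.

Conversely, suppose the flow is GES, so that $d_0$ has positive growth on $K$. Slater's condition makes $Y^*$ bounded. Let $\Gamma=\max_ig_i$, and let $x_k$ minimize $f+k\Gamma$. The optimality condition gives a probability vector $\omega_k$, supported on the indices that attain $\Gamma(x_k)$, with $\nabla_xL_0(x_k,k\omega_k)=0$. Since $|\omega_k|\ge m^{-1/2}$, there is $c>0$ such that for all large $k$,
$$f(x_k)+k\Gamma(x_k)=d_0(k\omega_k)\le\min f-ck^2 .$$
Thus $\Gamma(x_k)\le-ck$.

Fix $\zeta\in\partial\Gamma(x^*)$. Strong convexity gives $|x_k-x^*|\le|\nabla f(x^*)+k\zeta|/\mu$. So a subsequence of $v_k=(x_k-x^*)/k$ converges to some $v$. For $0<s\le k$, convexity and $\Gamma(x^*)\le0$ give $\Gamma(x^*+sv_k)\le-cs$. In the limit, $\Gamma(x^*+sv)\le-cs$ for all $s>0$, so $v$ has the required property. ∎

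**Part (b) fails for constraints that are only $C^1$.** Take $f(x)=\frac12(x-1)^2$ on $\mathbb R$. Let the constraint be $g\le0$, where $g(x)=x+|x|^{3/2}$ on $[-\frac19,\frac19]$ and $g$ is extended by its tangent lines. Then $g$ is convex and $C^1$, with $\frac12\le g'\le\frac32$. The KKT point is $(0,1)$.

For $0<\varepsilon\le\frac19$, strong convexity places the minimizer of $L_0(\cdot,1+\varepsilon)$ in $[-\varepsilon,\varepsilon]$. Therefore
$$L^*-d_0(1+\varepsilon)\le\max_{u\ge0}\big(\varepsilon u-u^{3/2}\big)=\tfrac4{27}\varepsilon^3 .$$
Quadratic growth fails, so the flow is not GES by Corollary 6.
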